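\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathbf{U}}

\title{A Short Proof of the Hyperbolicity of Elliptic Rhombus Solutions
to the Planar Four-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Liu's theorem that the essential part
of every elliptic rhombus solution of the planar four-body problem is
hyperbolic, for all shapes $u\in(1/\sqrt3,\sqrt3)$ and all eccentricities
$e\in[0,1)$. We write down a quadratic form whose derivative along the
linearized flow is a sum of four squares with explicit coefficients. These
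coefficients are positive by the inequality of arithmetic and geometric means.
The proof uses no index theory, no trace formula, no stability result for the
Lagrangian solutions and no numerical computation.
\end{abstract}

{\bf MS classification:} 70F10, 37J25, 34C25

{\bf Running title:} Hyperbolicity of Elliptic Rhombus Solutions.

\section{Introduction}

The motion of $N$ positive masses $m_i$ with positions $q_i\in\R^2$ is governed by
\begin{equation}\label{newton}
\ddot q_i=F_i(q):=\sum_{j\ne i}\frac{m_j(q_j-q_i)}{|q_j-q_i|^3},
\qquad i=1,\dots,N.
\end{equation}
We keep the center of mass at the origin. A configuration $a$ is central if
$F(a)=-\lambda a$ for some $\lambda>0$. Let
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$R(\theta)=\exp(\theta J)$ act on each body. For $e\in[0,1)$ and $\Omega>0$,
a central configuration generates the elliptic relative equilibrium
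\begin{equation}\label{ere}
q=rR(\theta)a,\qquad r=\frac{\Omega^2}{\lambda\rho},\qquad
r^2\dot\theta=\Omega,\qquad \rho:=1+e\cos\theta,
\end{equation}
in which all bodies move on similar Keplerian ellipses.

This paper concerns four bodies at the vertices of a rhombus. Changing units,
we make the side length and the total mass equal to $1$:
\begin{equation}\label{rhombus}
\begin{aligned}
&a_1=-a_3=(0,y), && a_2=-a_4=(x,0), && x^2+y^2=1,\\
&m_1=m_3=\mu/2, && m_2=m_4=\nu/2, && \mu+\nu=1,
\end{aligned}
\end{equation}
with $x,y,\mu,\nu>0$. The shape parameter is $u=y/x$. Rhombus central
configurations correspond to $1/\sqrt3<u<\sqrt3$, that is, to $x,y>1/2$, and
the masses are then determined by \eqref{cc} below. We call \eqref{ere} an
elliptic rhombus solution.

Its linearized Poincar\'e map is the period map of the variational equation of
\eqref{newton}, a symplectic map in dimension $12$. Following Meyer and Schmidt
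\cite{MS}, one splits off the four-dimensional Keplerian part, formed by the
variations through configurations similar to $a$. The remaining
eight-dimensional part is called essential. A periodic linear system is
hyperbolic if its period map has no eigenvalue on the unit circle $\U$.

As Liu showed in \cite{Liu}, the essential part consists of two systems of the form
\begin{equation}\label{model}
z_1''-2z_2'=\frac{d_1}{\rho}\,z_1,\qquad
z_2''+2z_1'=\frac{d_2}{\rho}\,z_2,
\end{equation}
where $d_1,d_2$ are constants and $'=d/d\theta$. When $d_1+d_2=3$ and
$d_1,d_2>0$, this is also the essential part of the elliptic Lagrangian solution
with mass parameter $\beta=4d_1d_2$. Its stability diagram was computed by
Mart\'inez, Sam\`a and Sim\'o \cite{MSS}. Hyperbolicity for every $e$ was proved
by Hu, Long and Sun \cite{HLS} for $\beta=9$ and by Ou \cite{Ou} for $\beta>8$.
Hu and Ou \cite{HO} enlarged this range far enough to treat the square, but not
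as far as the value $\beta=27/4$ that appears at the ends of the rhombus family.
Ou and Wang \cite{OW} obtained a much larger range from numerical checks at ten
points. Recently Hu and Wu \cite{HW1}, building on Wang and Zhou \cite{WZ},
determined the whole diagram analytically.

For the rhombus, Mansur, Offin and Lewis \cite{MOL} proved instability in a
reduced space under a nondegeneracy assumption. Theorem \ref{main} below is due
to Liu \cite{Liu}. His proof compares the two systems with Lagrangian ones through
the $\omega$-Maslov index and a monotonicity argument in $u$, which rests on sign
counts for polynomials of degrees $26$ and $40$. The trace formula of \cite{HOW}
then covers part of the parameter range, and the numerical diagram of \cite{MSS}
covers the rest. This last input can now be replaced by \cite[Theorem 1.3]{HW1},
at the cost of a long analysis of the Lagrangian diagram.

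We replace both the comparison argument and the Lagrangian input by a direct
proof of the following criterion.

\begin{lemma}\label{criterion}
If $d_1,d_2\ge 3/4$ and $d_1+d_2\ge3$, then \eqref{model} is hyperbolic for
every $e\in[0,1)$.
\end{lemma}

With the normalization \eqref{rhombus}, its hypotheses can be checked for both
systems in a few lines. This gives both parts of \cite[Theorem 1.2]{Liu}.

\begin{theorem}\label{main}
For every $(u,e)\in(1/\sqrt3,\sqrt3)\times[0,1)$, the essential part of the
elliptic rhombus solution is hyperbolic. Thus the linearized Poincar\'e map has
four pairs of eigenvalues off $\U$, and the solution is linearly unstable.
\end{theorem}

Proving hyperbolicity by means of an increasing quadratic form is a classical
idea; see Lewowicz \cite{Lew} and Wojtkowski \cite{Woj}. The case $d_1,d_2>1$ of
Lemma \ref{criterion} goes back to \cite{HLS,Ou,HO}, and Iturriaga and Maderna
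\cite{IM} reproved it without index theory. Exact periodic solutions of the
Riccati equation of the Lagrangian system were found by Tschauner \cite{Tsch}
and are used in \cite{WZ,HW1}. We need only a Riccati inequality. The
contributions here are the substitution \eqref{subst}, which solves that
inequality with two unequal constant weights, and the estimates of Lemma
\ref{bounds}. None of the cited results is used in the proofs.

Section \ref{s2} derives the two essential systems. Section \ref{s3} proves
Lemma \ref{criterion}. Section \ref{s4} estimates the coefficients and proves
Theorem \ref{main}.

\section{Splitting of the Linearized System}\label{s2}

In this section we rederive the reduction of \cite{MS,Liu} in a form suited to
our estimates. Put $r_{ij}=|a_i-a_j|$ and $n_{ij}=(a_i-a_j)/r_{ij}$. For
$w=(w_1,\dots,w_4)\in(\R^2)^4$, define
\[
(Lw)_i=\sum_{j\ne i}\frac{m_j}{r_{ij}^3}(w_i-w_j),\qquad
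(Sw)_i=\sum_{j\ne i}\frac{m_j}{r_{ij}^3}\,n_{ij}n_{ij}^T(w_i-w_j).
\]
Then $F(a)=-La$, and the derivative of $F$ at $a$ is $3S-L$. This is a standard
way of writing the Hessian; compare \cite[Section 2]{HW2}.

Write a variation of \eqref{ere} as $Zw$, where $Z=rR(\theta)$. This is a
periodic change of variables. Since $F(Zq)=r^{-3}ZF(q)$, the variational
equation is $\frac{d^2}{dt^2}(Zw)=r^{-3}Z(3S-L)w$. Kepler's equation
$\ddot Z=-\lambda r^{-3}Z$ and the relation $Z^2\dot w=\Omega R(2\theta)w'$ give
\[
\frac{d^2}{dt^2}(Zw)=\ddot Zw+Z^{-1}\frac{d}{dt}(Z^2\dot w)
=\lambda r^{-3}Z\bigl(-w+\rho\,(w''+2Jw')\bigr).
\]
The variational equation therefore becomes
\begin{equation}\label{lin}
w''+2Jw'=\frac1\rho\,Dw,\qquad D:=I+\frac{3S-L}{\lambda}.
\end{equation}

For the rhombus, let $P=(2y)^{-3}$ and $Q=(2x)^{-3}$ be the inverse cubes of the
diagonals. Both lie in $(0,1)$. Call $w$ odd if $w_3=-w_1$ and $w_4=-w_2$. For
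such $w$, the vector $Lw$ is odd, with $(Lw)_1=(\nu+\mu P)w_1$ and
$(Lw)_2=(\mu+\nu Q)w_2$. As $a$ is odd, the central configuration equation
$La=\lambda a$ reads
\begin{equation}\label{cc}
\lambda=\nu+\mu P=\mu+\nu Q,
\end{equation}
and it follows that $Lw=\lambda w$ for every odd $w$.

\begin{proposition}\label{split}
Let $\tau=\nu x^2+\mu y^2$. The essential part of \eqref{lin} is the direct sum
of the two systems \eqref{model} with $(d_1,d_2)=(\varphi_1,\varphi_2)$ and
$(d_1,d_2)=(\psi_1,\psi_2)$, where
\[
\varphi_1=1+\frac{3x^2-1}{\lambda},\qquad
\varphi_2=1+\frac{3y^2-1}{\lambda},\qquad
\psi_1=\frac{3\tau}{\lambda},\qquad
\psi_2=3-\frac{3\tau}{\lambda}.
\]
\end{proposition}

\begin{proof}
Every unit vector $n\in\R^2$ satisfies $nn^TJ+Jnn^T=J$. Hence $SJ=J(L-S)$, while
$LJ=JL$. If $Lw=\ell w$ and $Sw=sw$ with $w\neq0$, then $w$ and $Jw$ are thus
eigenvectors of $D$, with eigenvalues
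\begin{equation}\label{eig}
d_1=1+\frac{3s-\ell}{\lambda},\qquad d_2=1+\frac{2\ell-3s}{\lambda}.
\end{equation}
For the variations $z_1w+z_2Jw$, equation \eqref{lin} is then exactly \eqref{model}.

Let $\epsilon_1,\epsilon_2$ be the standard basis of $\R^2$, and set
\[
v=(\nu\epsilon_1,\,-\mu\epsilon_1,\,\nu\epsilon_1,\,-\mu\epsilon_1),\qquad
b=(\nu x\epsilon_1,\,\mu y\epsilon_2,\,-\nu x\epsilon_1,\,-\mu y\epsilon_2).
\]
The six vectors $a,Ja,v,Jv,b,Jb$ have center of mass zero and are orthogonal for
the inner product $\sum m_i\,w_i\cdot\tilde w_i$. So they form a basis of the
space of variations. The pair $a,Ja$ gives the Keplerian part, with
$\ell=s=\lambda$.

It remains to find $(\ell,s)$ for $v$ and $b$. By central symmetry it suffices to
look at bodies $1$ and $2$. The side $12$ has direction $n_-=(x,-y)$, and the
sides $14$ and $23$ have direction $n_+=(x,y)$.

For $v$, the diagonals contribute nothing, and
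$v_1-v_2=v_1-v_4=v_3-v_2=\epsilon_1$. Hence $Lv=v$, and
\[
(Sv)_1=\tfrac{\nu}{2}\,x\,(n_-+n_+)=x^2v_1,\qquad
(Sv)_2=-\tfrac{\mu}{2}\,x\,(n_-+n_+)=x^2v_2 .
\]

The vector $b$ is odd, so $Lb=\lambda b$. The diagonals contribute nothing to
$Sb$, because $b_1-b_3\perp n_{13}$ and $b_2-b_4\perp n_{24}$. On the sides,
$n_-\cdot(b_1-b_2)=n_+\cdot(b_1-b_4)=n_+\cdot(b_2-b_3)=\tau$. Hence
\[
(Sb)_1=\tfrac{\nu}{2}\,\tau\,(n_++n_-)=\tau b_1,\qquad
(Sb)_2=\tfrac{\mu}{2}\,\tau\,(n_+-n_-)=\tau b_2 .
\]
Substituting $(\ell,s)=(1,x^2)$ and $(\ell,s)=(\lambda,\tau)$ in \eqref{eig}
completes the proof.
\end{proof}

\section{An Increasing Quadratic Form}\label{s3}

In this section $d_1,d_2$ are arbitrary real numbers. Set
\[
h=\frac{\rho'}{\rho},\qquad
\kappa=\frac{\rho^2+\rho'^2}{\rho}=2-\frac{1-e^2}{\rho}.
\]
The two expressions for $\kappa$ show that $0<\kappa<2$. Using $\rho''=1-\rho$,
we also have
\begin{equation}\label{h}
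1+h^2=\frac{\kappa}{\rho},\qquad h'=\frac{1-\kappa}{\rho}.
\end{equation}

\begin{lemma}\label{identity}
Let $k_1,k_2$ be real constants with $k_1+k_2=2$. For a complex solution
$z=(z_1,z_2)$ of \eqref{model}, put
\begin{equation}\label{subst}
p_1=z_1'-k_1hz_1-k_2z_2,\qquad p_2=z_2'-k_2hz_2+k_1z_1 .
\end{equation}
Then $V=\operatorname{Re}(\bar z_1p_1+\bar z_2p_2)$ satisfies
\begin{equation}\label{squares}
V'=|p_1|^2+|p_2|^2+c_1|z_1|^2+c_2|z_2|^2,\qquad
c_j:=\frac{d_j-k_j-k_j(k_j-1)\kappa}{\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{subst}, and using \eqref{model} and $k_1+k_2=2$, we get
\[
p_1'=k_1(z_2'-hz_1')+\Bigl(\frac{d_1}{\rho}-k_1h'\Bigr)z_1,\qquad
p_2'=-k_2(z_1'+hz_2')+\Bigl(\frac{d_2}{\rho}-k_2h'\Bigr)z_2 .
\]
By \eqref{subst},
\[
z_2'-hz_1'=p_2-hp_1-k_1(1+h^2)z_1,\qquad
z_1'+hz_2'=p_1+hp_2+k_2(1+h^2)z_2 .
\]
By \eqref{h}, $d_j/\rho-k_jh'-k_j^2(1+h^2)=c_j$. So \eqref{model} takes the form
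\begin{align*}
z_1'&=p_1+k_1hz_1+k_2z_2, & p_1'&=c_1z_1-k_1hp_1+k_1p_2,\\
z_2'&=p_2+k_2hz_2-k_1z_1, & p_2'&=c_2z_2-k_2hp_2-k_2p_1 .
\end{align*}
In $\sum_j(\bar z_j'p_j+\bar z_jp_j')$, the eight mixed terms cancel in pairs,
and \eqref{squares} remains.
\end{proof}

\begin{proof}[Proof of Lemma \ref{criterion}]
We first choose $k_1,k_2$ so that $c_1,c_2>0$ for all $\theta$. If $d_1,d_2>1$,
take $k_1=k_2=1$, which gives $\rho c_j=d_j-1>0$. Otherwise, as the formula for
$c_j$ is the same for both indices, we may assume $d_2\le1$. Then $d_1\ge2$. Take
$k_1=5/4$ and $k_2=3/4$. Since $0<\kappa<2$,
\[
\rho c_1=d_1-\frac54-\frac{5\kappa}{16}>\frac18,\qquad
\rho c_2=d_2-\frac34+\frac{3\kappa}{16}>0 .
\]

Suppose that the period map has an eigenvalue $\omega\in\U$. Then there is a
nonzero solution with $z(\theta+2\pi)=\omega z(\theta)$. Because $h$ is
$2\pi$-periodic and $|\omega|=1$, this solution has $V(2\pi)=V(0)$. But
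$V(2\pi)>V(0)$ by \eqref{squares}, a contradiction.
\end{proof}

\begin{remark}
For $k_1=k_2=1$, the form $V$ is a constant multiple of the time derivative of
the squared length of the variation $Zw$. Unequal weights move positivity from
one coefficient $c_j$ to the other. For $e=0$ we have $c_j=d_j-k_j^2$, so for
$d_1,d_2>0$ suitable weights exist exactly when $\sqrt{d_1}+\sqrt{d_2}>2$. In the
Lagrangian case this is the classical condition $\beta>1$.
\end{remark}

\section{The Hyperbolicity in $(1/\sqrt3,\sqrt3)\times[0,1)$}\label{s4}

\subsection{Some estimates}

\begin{lemma}\label{bounds}
For $u\in(1/\sqrt3,\sqrt3)$, the numbers $\varphi_1,\varphi_2,\psi_1,\psi_2$ are
all greater than $3/4$. Moreover, $\varphi_1+\varphi_2>3$ and $\psi_1+\psi_2=3$.
\end{lemma}

\begin{proof}
By \eqref{cc}, $\lambda$ lies strictly between $P$ and $1$, and strictly between
$Q$ and $1$. In particular $\varphi_1+\varphi_2=2+1/\lambda>3$. The relation
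$\psi_1+\psi_2=3$ holds by definition.

The inequality $\varphi_2>3/4$ is equivalent to $\lambda+3(2y)^2>4$. Since
$\lambda>P$ and $2y>1$, the inequality of arithmetic and geometric means gives
\[
\lambda+3(2y)^2>(2y)^{-3}+2y+2y+2y\ge4 .
\]
The same argument with $x$ and $Q$ gives $\varphi_1>3/4$.

Since $x,y>1/2$, we have $\tau>1/4$. Together with $\lambda<1$, this gives
$\psi_1>3/4$.

Finally, \eqref{cc} gives $\mu(1-P)=\nu(1-Q)$. So $\mu-\nu$, $P-Q$ and $x^2-y^2$
all have the same sign. Also $PQ=(4xy)^{-3}\ge1/8$, because $2xy\le1$. Therefore
\begin{align*}
2\tau&=1-(\mu-\nu)(x^2-y^2)\le1,\\
2\lambda&=1+\frac{P+Q}{2}+\frac{(\mu-\nu)(P-Q)}{2}
\ge1+\sqrt{PQ}\ge1+\frac1{\sqrt8}>\frac43 .
\end{align*}
Thus $\tau/\lambda<3/4$, which is $\psi_2>3/4$.
\end{proof}

\subsection{The hyperbolicity of the essential part}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bounds}, both systems in Proposition \ref{split} satisfy the
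hypotheses of Lemma \ref{criterion}. Hence none of the eight eigenvalues of the
essential part lies on $\U$. Each system is Hamiltonian with momentum $z'+Jz$, so
these eigenvalues form four reciprocal pairs.
\end{proof}

\begin{remark}
The same computation gives the positivity of the operators $\mathcal A(u,e)$ and
$\mathcal B(u,e)$ of \cite{Liu}. They are conjugate by $R(\theta)$ to
$Tz=-z''-2Jz'+\rho^{-1}\operatorname{diag}(d_1,d_2)z$ for our two pairs
$(d_1,d_2)$. If $z$ is not assumed to solve \eqref{model}, the right-hand side of
\eqref{squares} gains the term $-\operatorname{Re}(\bar z\cdot Tz)$. So, whenever
$(z,z')(2\pi)=\omega\,(z,z')(0)$ with $\omega\in\U$ and $z\ne0$,
\[
\int_0^{2\pi}\bar z\cdot Tz\,d\theta
=\int_0^{2\pi}\bigl(|p_1|^2+|p_2|^2+c_1|z_1|^2+c_2|z_2|^2\bigr)\,d\theta>0 .
\]
\end{remark}

\end{document}
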